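\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pw}[1]{\lfloor #1\rfloor_2}

\begin{document}

\title{Tight tradeoffs between space and failure probability\\ for approximating palindromes in streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space needed to approximate the length of the longest palindrome in a text of length $n$ that is read once from left to right. The known algorithms store fingerprints of $\Theta(\log n)$ bits at selected positions, even when a constant failure probability is acceptable. We show that, for failure probability $\delta$, an average of $\bigo(\log\frac1\delta)$ bits per position is enough, plus $\bigo(\log n)$ bits in total.

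For constant $\delta$ this gives additive error $E\ge1$ in $\bigo(\frac nE+\log n)$ bits and multiplicative error $1+\eps\le2$ in $\bigo(\frac{\log n}{\eps})$ bits. In particular, a $2$-approximation needs only a constant number of machine words. We prove matching lower bounds, which determine the space complexity up to a constant factor as a function of $n$, the approximation error, the alphabet size and $\delta$. We also determine the cost of making all $n$ intermediate answers correct simultaneously. This is free in the additive variant, and costs a factor of $\Theta(\log\log n)$ for constant $\eps$ and $\delta$. For $\delta\ge1/\poly(n)$ our algorithms take polylogarithmic time per character.
\end{abstract}

\section{Introduction}

A streaming algorithm reads its input once and remembers only a small part of it. For problems on strings, the standard tool in this model is the Karp-Rabin fingerprint~\cite{KR}. A fingerprint may be compared with a new value after every character, so it is given $\Theta(\log n)$ bits, and space is usually counted in machine words.

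Approximating the longest palindrome is a well-studied example. Gawrychowski and Uzna\'nski~\cite{GU} determined its space complexity up to a logarithmic factor, the size of one fingerprint. We ask when this factor is needed. The answer is that it pays only for a polynomially small failure probability. With failure probability $\delta$, it can be replaced by $\log\frac1\delta$ and by nothing smaller.

\paragraph{Related work.}
With random access, the longest palindrome can be found in linear time~\cite{Manacher}. The connection between nearby long palindromes and periodicity was used by Apostolico, Breslauer and Galil~\cite{ABG}. The fact that palindromes with a common endpoint form few arithmetic progressions underlies algorithms for palindromic factorization, see~\cite{Fici}. Streaming algorithms for palindromes with mismatches appear in~\cite{GSZ,BKS}.

\paragraph{Model.}
The text $T[1..n]$ is over an alphabet $\Sigma$ of size $\sigma$, where $2\le\sigma\le\poly(n)$. Let $L(h)$ be the length of the longest palindrome, even or odd, in $T[1..h]$. The algorithm knows $n$, $\delta$ and either $E$ or $\eps$. After reading $T[h]$ it outputs a number $\ell$. The output is \emph{valid} if $\ell\le L(h)\le\ell+E$ (additive variant) or $\ell\le L(h)\le(1+\eps)\ell$ (multiplicative variant). There are two natural guarantees.
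\begin{itemize}
\item \emph{Pointwise:} for every text and every $h$, the $h$-th output is valid with probability at least $1-\delta$.
\item \emph{Simultaneous:} for every text, with probability at least $1-\delta$ all outputs are valid.
\end{itemize}
Space is measured in bits, in the worst case, and includes any random bits that the algorithm wants to reuse. Logarithms are binary.

\paragraph{Previous work.}
The problem was introduced by Berenbrink et al.~\cite{BEMS}. Put $M_0=n/E$ or $M_0=\log n/\log(1+\eps)$, depending on the variant. Gawrychowski and Uzna\'nski~\cite{GU} gave algorithms using $\bigo(M_0\log n)$ bits and $\bigo(\log n)$ time per character. For $\delta=1/n$ they proved a lower bound of $\Omega(M_0\log\min\{\sigma,M_0\})$ bits, assuming $n^{-0.98}\le\eps\le n^{0.49}$ in the multiplicative variant. Gawrychowski, Merkurev, Shur and Uzna\'nski~\cite{GMSU} obtained the same space in real time. To our knowledge, no smaller space bound was known for constant $\delta$.

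\paragraph{Our results.}
Let $2^{-n^{0.001}}\le\delta\le\frac13$, and put
\[ b=\log\tfrac1\delta,\qquad q=\lceil b/\log\sigma\rceil. \]
Thus $q$ is the number of characters needed to hold $b$ bits. We prove the following (see Table~\ref{tab} for special cases).
\begin{itemize}
\item For additive error $0\le E\le0.99n$, let $M=\frac{n}{E+q}$. Under either guarantee the space complexity is
\[ \Theta(Mb+\log n) \]
(Theorems~\ref{th:add} and~\ref{th:lb}).
\item For multiplicative error $1+\eps$ with $0<\eps\le n^{0.99}$, let $M=\frac{\log(1+\eps n/q)}{\log(1+\eps)}$ and $J=2+M\min\{\eps,1\}$. The space complexity is
\[ \Theta(Mb+\log n)\ \text{ pointwise},\qquad \Theta(M(b+\log J)+\log n)\ \text{ simultaneously} \]
(Theorems~\ref{th:mul}, \ref{th:small}, \ref{th:lb} and~\ref{th:lbsim}).
\end{itemize}
These parameter ranges are assumed throughout. The algorithms are explicit and take $\poly(\log\frac n\delta)$ time per character, so we do not match the real-time processing of~\cite{GMSU}. The pointwise lower bounds hold even if only the last output is required.

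\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\multicolumn{3}{c}{Additive approximation, $1\le E\le0.99n$}\\
\midrule
$\delta=1/3$ & $\bigo(\frac nE\log n)$ & $\Theta(\frac nE+\log n)$\\[2pt]
$\delta=1/n$ & $\Omega(M_0\log\min\{\sigma,M_0\})$, $\bigo(\frac nE\log n)$ & $\Theta(\min\{\frac nE\log n,\ n\log\sigma\})$\\
\midrule
\multicolumn{3}{c}{Multiplicative approximation, $n^{-0.98}\le\eps\le1$}\\
\midrule
$\delta=1/3$, pointwise & $\bigo(\frac1\eps\log^2n)$ & $\Theta(\frac1\eps\log n)$\\[2pt]
$\delta=1/3$, simultaneous & $\bigo(\frac1\eps\log^2n)$ & $\Theta(\frac1\eps\log n\log\log n)$\\[2pt]
$\delta=1/n$ & $\Omega(M_0\log\min\{\sigma,M_0\})$, $\bigo(\frac1\eps\log^2n)$ & $\Theta(\frac1\eps\log^2n)$\\
\bottomrule
\end{tabular}
\caption{Space in bits. Earlier bounds~\cite{GU,GMSU} are in the middle and the new ones are on the right.}
\label{tab}
\end{table}

\paragraph{Overview of the methods.}
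We keep full fingerprints at a few positions, called landmarks, and short hashes at many positions, called checkpoints. A palindrome found at a landmark can be followed outwards: it predicts the fingerprints of the positions further left, and each prediction is compared with a short hash (Section~\ref{sec:pre}). The task is to make very few \emph{distinct} wrong predictions.

In Section~\ref{sec:basic} we keep landmarks only in a window proportional to the current answer. At most one palindromic suffix matters beyond the left end of the window. In Section~\ref{sec:mul} we show that only a constant number of centers per scale can cause an error there, which gives the multiplicative algorithm for $\eps\ge1/\log n$. Section~\ref{sec:add} obtains additive error with a constant number of landmarks. Its main idea is that the centers in a periodic fragment all make the same wrong prediction, until the first one that matters. Section~\ref{sec:small} reduces smaller $\eps$ to the additive case, and Section~\ref{sec:lb} contains the lower bounds.

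\paragraph{Comparison with previous work.}
Landmarks, their geometric spacing, and processes attached to centers come from~\cite{BEMS,GU,GMSU}. Following one center at a time is in the spirit of~\cite{Manacher}. The earlier streaming algorithms need every comparison to be reliable. The new ingredients here are the window, the rules that limit the number of distinct wrong predictions, and an analysis that tolerates false matches at small scales. Our short hashes use the powering construction of small-bias spaces~\cite{AGHP}.

The lower bounds use the standard argument for augmented indexing on large domains~\cite{JW}. The $\log J$ term adapts the observation of~\cite{MWY} that solving many instances simultaneously costs more than a direct sum. What is specific to palindromes is a binary encoding that allows several queries in one text.

\section{Preliminaries}
\label{sec:pre}

We write $(u,v]$ for the interval of positions $u+1,\ldots,v$ and also for the fragment $T[(u+1)..v]$. Its \emph{axis} is $u+v$, and intervals with the same axis are \emph{concentric}. The empty word is a palindrome. The \emph{age} of a position $a$ at time $h$ is $h-a$. We denote by $\pw{t}$ the largest power of two not exceeding $\max\{t,1\}$. A \emph{run} with period $p$, in a given prefix of $T$, is an inclusion-maximal interval that has period $p$ and length at least $p$. The following facts are standard.

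\begin{lemma}\label{lem:per}
\leavevmode
\begin{enumerate}
\item[(a)] Let $(u,v]$ be a palindrome and $0<p\le v-u$. Then $p$ is its period if and only if $(u,v-p]$ is a palindrome, and if and only if $(u+p,v]$ is a palindrome.
\item[(b)] If two intervals (possibly equal) with periods $p$ and $p'$ share at least $p+p'$ positions, then their union has period $\gcd(p,p')$.
\item[(c)] Suppose that a palindrome $(u,v]$ has a concentric subinterval of length at least $p$ inside a run $(u_0,v_0]$ with period $p$. Then every interval inside the run whose axis is congruent to $u+v$ modulo $p$ is a palindrome. Moreover, $(u,v]$ lies inside the run or $u+v=u_0+v_0$.
\item[(d)] Let $x_0<\dots<x_k$, $k\ge1$, be all $x\le x_k$ such that $(a,x]$ is a palindrome with $\mu\le x-a<2\mu$. Then $x_i=x_0+ip$, where $p$ is the smallest period of $(a,x_k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A prefix of a palindrome is the reversal of the suffix of the same length. So the two are equal exactly when they are palindromes.

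(b) By the periodicity lemma~\cite{FW}, the common part has period $\gcd(p,p')$. It contains a whole period of each interval.

(c) Inside the run, $T[i]$ depends only on $i\bmod p$, and the subinterval shows that the residues $i$ and $u+v+1-i$ carry the same character. Now extend the subinterval on both sides within $(u,v]$. By symmetry, period $p$ continues by one character on the left exactly when it does on the right. So either it covers $(u,v]$, or it stops at the same distance on both sides.

(d) For $i<k$, the number $x_k-x_i$ is a period of $(a,x_k]$ by (a). It is less than half of the length, so it is a multiple of $p$ by (b). Conversely, by (a) every multiple of $p$ up to the length gives a palindromic prefix.
\end{proof}

\paragraph{Karp-Rabin fingerprints.}
We identify $\Sigma$ with a subset of the field $\FF$ of size $2^W$, where $W=\Theta(\log\frac{n\sigma}\delta)$ with a large enough constant. We may take $W=2\cdot3^k$, for which $X^W+X^{W/2}+1$ is irreducible over $\FF_2$~\cite{vL}. Choose a random nonzero $\rho\in\FF$ and maintain
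\[ F_h=\sum_{i\le h}T[i]\rho^i,\qquad B_h=\sum_{i\le h}T[i]\rho^{-i}. \]
We call $\rho$ \emph{good} if, for every non-palindrome $(g,h]$ with axis $s$, the sum $\sum_i(T[i]-T[s+1-i])\rho^i$ is nonzero both over $g<i\le h$ and over $g<i\le s/2$. These are at most $2n^2$ nonzero polynomials in $\rho$ of degree at most $n$. Hence $\rho$ is good with probability at least $1-\delta/4$. When analyzing correctness we fix a good $\rho$.

\paragraph{Landmarks and checkpoints.}
A \emph{landmark} is a position $a$ for which we store $a$, $F_a$ and $B_a$. At time $h$ we can decide whether $(a,h]$ is a palindrome, by checking whether $F_h-F_a=\rho^{a+h+1}(B_h-B_a)$.

A \emph{checkpoint} stores much less. Choose $\theta,\zeta\in\FF$ uniformly and independently. The \emph{hash} of $V\in\FF$ at position $g$, with \emph{precision} $\beta\le W$, is the first $\beta$ bits of $\theta\zeta^gV$. A checkpoint $g\ge0$ stores only the hash of $F_g$ at $g$.

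\begin{lemma}\label{lem:hash}
Fix distinct $g_1,\ldots,g_t\in[0,n]$ and values $V_i\ne F_{g_i}$. The probability that, for all $i$, $V_i$ and $F_{g_i}$ have the same hash at $g_i$ with precision $\beta$ is at most $2^{-t\beta}+n2^{-W}$.
\end{lemma}

\begin{proof}
Let $\Delta_i=V_i-F_{g_i}$. The event is that $t\beta$ particular bits of the elements $\theta\zeta^{g_i}\Delta_i$ vanish. Its probability is the average, over all subsets of these bits, of the expectation of $(-1)^{\text{parity of the subset}}$. The empty subset contributes $2^{-t\beta}$. The parity of any other subset equals $\mathrm{Tr}(\theta\sum_i\lambda_i\Delta_i\zeta^{g_i})$ for fixed $\lambda_i\in\FF$, not all zero. The sum is a nonzero polynomial in $\zeta$, so it vanishes with probability at most $n2^{-W}$. When it does not vanish, the trace is a uniform bit.
\end{proof}

\paragraph{Processes.}
Our algorithms maintain a nondecreasing estimate $\ell$. Let $(a,x]$ be a palindrome with axis $s$. The \emph{process} $P(a,x)$ stores $s$ and $\kappa=F_a+\rho^{s+1}B_x$. At time $h>x$ it \emph{points at} $g=s-h$ and \emph{predicts}
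\begin{equation}\label{eq:pred}
V=\kappa-\rho^{s+1}B_h=F_a-\sum_{g<i\le a}T[s+1-i]\rho^i.
\end{equation}
Running the process at time $h$ does nothing unless $g$ is a checkpoint. If it is, we perform a \emph{test} of \emph{length} $h-g$: we compare the hash of $V$ with the stored hash. If they agree, the test \emph{passes} and we set $\ell\gets\max\{\ell,h-g\}$. Otherwise the test \emph{fails} and the process is discarded. We also allow negative checkpoints. They store nothing, and every test there fails.

A test is \emph{true} if $g\ge0$ and $(g,h]$ is a palindrome, and \emph{false} otherwise. For $g\ge0$ we have
\[ V-F_g=\sum_{g<i\le s/2}(T[i]-T[s+1-i])\rho^i. \]
So true tests always pass. For a false test with $g\ge0$, the difference $V-F_g$ is nonzero and is determined by $s$ and $g$. By \eqref{eq:pred}, the prediction depends only on $a$ and the word $(x,h]$.

\section{Basic algorithm}
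\label{sec:basic}

The algorithm is parametrized by nondecreasing functions $e$ and $G$, whose values are powers of two and which satisfy
\[ e(d)\le G(d)\le\max\{G(0),d/100\}. \]
An integer $g\le h$ is a checkpoint at time $h$ if $e(h-g)$ divides $g$. The precisions will be chosen later.

One landmark $w$ is called the \emph{gate}. The other landmarks are the multiples of $G(\ell)$ in $(w,h]$. There is at most one process, the \emph{gate process}. Initially $\ell=w=0$. With $\lambda=\max\{\ell,G(0)\}$, step $h$ is as follows.
\begin{enumerate}
\item Compute $F_h$ and $B_h$, and create a landmark and a checkpoint at $h$ if required.
\item Run the gate process, if there is one.
\item For every landmark $a$ such that $(a,h]$ is a palindrome, set $\ell\gets\max\{\ell,h-a\}$. If this happens for $a=w$, replace the gate process by $P(w,h)$.
\item If $h-w>8\lambda$, discard the gate process and move the gate to the smallest multiple of $G(\ell)$ greater than $w$. Discard the landmarks that are no longer required.
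\end{enumerate}
As $\ell$ grows, the new value of $G(\ell)$ is a multiple of the old one, so a discarded landmark is never required again. After each step $h-w\le8\lambda$, so there are $\bigo(\lambda/G(\ell))$ landmarks.

We say that $w$ is \emph{safe} at time $h'\ge w$ if $L(h')\le(h'-w)/2$. The next lemma explains why one process is enough.

\begin{lemma}\label{lem:safe}
If $w$ is safe at time $h'\le h$ and $(w,h]$ is a palindrome, then no $(u,h]$ with $u<w$ is a palindrome.
\end{lemma}

\begin{proof}
Otherwise $p=w-u$ is a period of $(u,h]$ by Lemma~\ref{lem:per}(a). Take $y\in(h'-p,h']$ with $y\equiv h\pmod p$. By Lemma~\ref{lem:per}(a) again, $(u,y]$ is a palindrome. Its length exceeds $h'-p-u=h'-w\ge L(h')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:basic}
Every gate is safe at the time it is chosen. Furthermore, let $(u,v]$ be a palindrome of length $d$, and let $w$ be the gate at the beginning of step $v$. Then after step $v$:
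\begin{enumerate}
\item[(a)] if $u<w$, then $\ell\ge d-2(e(d)-1)$;
\item[(b)] if $u\ge w$ and $\ell\le d$, then $\ell\ge d-2(G(d)-1)$, and every multiple $a$ of $G(d)$ in $[u,v]$ has been a landmark in steps $a,\ldots,v$.
\end{enumerate}
This holds whatever the outcomes of the false tests are, and even if additional landmarks and processes also increase $\ell$.
\end{lemma}

\begin{proof}
We use induction on $v$. The initial gate is safe at time $0$. Let $s=u+v$.

(b) So far $G(\ell)$ has always divided $G(d)$, and the gate has not passed $u$. This gives the claim about landmarks. Let $a$ be the first multiple of $G(d)$ with $a\ge u$. If $a\le s/2$, the palindrome $(a,s-a]$ is found in step $s-a$. Otherwise the bound is negative.

(a) The gate $w>0$ was chosen at a time $h'<v$, at which it was safe. Let $x=s-w<v$. If $x\le h'$, then $(s-h',h']$ is a palindrome of length at least $h'-w>L(h')$, which is impossible. So $x>h'$, and $P(w,x)$ becomes the gate process in step $x$. Up to step $v$ all its tests are true, and by Lemma~\ref{lem:safe} it is not replaced.

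Let $g$ be the first multiple of $e(d)$ with $g\ge u$. If $g\ge w$, the palindrome $(w,x]$ gives the bound. Otherwise the process points at $g$ in step $s-g$. The age of $g$ is then at most $d$, so $g$ is a checkpoint, and we get $\ell\ge s-2g$.

Applying (a) and (b) up to time $v$ gives $L(v)\le\ell+2G(L(v))$, and hence $L(v)\le3\lambda$. A gate chosen in step $v$ has age greater than $8\lambda-G(\ell)\ge7\lambda$, so it is safe.
\end{proof}

\section{Multiplicative approximation}
\label{sec:mul}

The basic algorithm never underestimates by much. We now show that it rarely overestimates, even with hashes of constant length. False tests will pass at many scales, and this influences the later choice of gates. We therefore identify the centers that can cause an error in a way that depends only on the text.

Fix a time $N\ge1$ and let $L=L(N)$. The \emph{span} of an axis is the length of the longest palindrome with this axis in $(0,N]$. A nonempty palindrome $(w,x]$ with $x\le N$ is \emph{suspicious} if $w$ is safe at some time $h'\le x$, and there is no palindrome $(w,x']$ with
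\[ x<x'\le\min\Bigl\{N,\ x+\frac{L-(x-w)}2\Bigr\}. \]

\begin{lemma}\label{lem:susp}
For any $\Lambda>0$, at most $48$ axes of suspicious palindromes have span in $(\Lambda,2\Lambda]$.
\end{lemma}

\begin{proof}
Assume that there is such an axis, and let $t$ be the first time with $L(t)>\Lambda$. Consider a suspicious $(w,x]$ with axis $s$ and span in $(\Lambda,2\Lambda]$, and let $(u,v]$ be the longest palindrome with this axis. Since $L(w)\le L(h')\le(x-w)/2\le\Lambda$, we have $w<t\le v$. Hence $t-\Lambda\le s/2<t+\Lambda$. Split this range of $s$ into $16$ half-open intervals of length $\Lambda/4$. We show that each contains at most three of the axes.

Suppose that one of them contains at least two, and let $C$ be the intersection of their longest palindromes. For each of these axes, $C$ contains an interval with that axis of length greater than $3\Lambda/4$. Composing two reflections shows that the difference of any two of the axes is a period of $C$. By Lemma~\ref{lem:per}(b), the smallest period $p<\Lambda/4$ of $C$ divides all the differences. Let $(u_0,v_0]\supseteq C$ be the run with period $p$ in $(0,N]$.

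Take a suspicious $(w,x]$ with one of these axes, $s\ne u_0+v_0$. Apply Lemma~\ref{lem:per}(c) to its longest concentric palindrome. It shows that $(w,x]$ lies inside the run, and that all intervals inside the run with axis congruent to $s$ modulo $p$ are palindromes. If $w-p\ge u_0$, then $(w-p,x]$ is a palindrome, contradicting Lemma~\ref{lem:safe}. If $x+2p\le v_0$, then $(w,x+2p]$ is a palindrome, so $L-(x-w)\ge2p$. Then the palindrome $(w,x+p]$ contradicts suspiciousness.

Thus $u_0\le w<u_0+p$ and $v_0-2p<x\le v_0$. So all the axes lie strictly between $u_0+v_0-2p$ and $u_0+v_0+p$. They are congruent modulo $p$, so there are at most three.
\end{proof}

\begin{theorem}\label{th:mul}
For $1/\log n\le\eps\le n^{0.99}$, multiplicative error $1+\eps$ can be achieved with $\bigo(Mb+\log n)$ bits pointwise and $\bigo(M(b+\log J)+\log n)$ bits simultaneously, in $\poly(W)$ time per character.
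\end{theorem}

\begin{proof}
In this range $M=\Theta(\log n/\log(1+\eps))$. Put $\eps'=\min\{\eps,1\}$ and $\gamma=(1+\eps)^{1/3}$. Run the basic algorithm with $e(d)=G(d)=\pw{\eps'd/100}$ and precision
\[ \beta=3+\left\lceil\frac{3(b+9)}{1+\log\gamma}\right\rceil, \]
and output $\lceil\ell/\gamma^2\rceil$.

There are $\bigo(1/\eps')$ landmarks. For each power of two $k\le n$, a cyclic array holds the hashes at the last $\bigo(1/\eps')$ multiples of $k$, and this covers all checkpoints. The space is $\bigo((W+\beta\log n)/\eps')=\bigo(Mb+\log n)$ bits, and the time bound is immediate.

By Lemma~\ref{lem:basic}, we always have $\ell\ge(1-\eps'/50)L(h)\ge L(h)/\gamma$. So the output is at least $L(h)/(1+\eps)$. It remains to show that $\ell\le\gamma L$ at time $N$ with probability at least $1-\delta$.

Suppose that $\ell>\gamma L$. Then some gate process $P(w,x)$ passed a test of length greater than $L$. It was not replaced before this test, so $(w,x]$ is suspicious. Let $s$ be its axis and $m$ the span of $s$. The process has passed all tests with lengths in $(m,\gamma L]$, and the first test with length greater than $\gamma L$. These tests are false, take place at distinct checkpoints, and are determined by $s$.

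For an integer $d\ge2$, the lengths in $(d,2d]$ correspond to at least $\lfloor d/2\rfloor\ge e(2d)$ consecutive positions. One of these is a multiple of $e(2d)$, so it is tested. Taking $d=2m,4m,\ldots$, the number of the tests above is at least
\[ \max\{1,\ \log(\gamma L/m)-1\}\ge\tfrac13\bigl(1+\log(\gamma L/m)\bigr). \]
Group the axes by $m\in(L/2^{j+1},L/2^j]$. By Lemmas~\ref{lem:hash} and~\ref{lem:susp}, the probability that $\ell>\gamma L$ is at most
\[ \sum_{j=0}^{\lfloor\log n\rfloor}48\left(2^{-\beta(1+\log\gamma+j)/3}+n2^{-W}\right)\le\frac\delta2. \]
Together with the probability that $\rho$ is not good, this is less than $\delta$.

For the simultaneous guarantee, let $h_i$ be the last time with $L(h_i)<\gamma^i$, for $1\le i\le1+\log_\gamma n$. There are $\bigo(M)$ such times. After dividing $\delta$ by their number, we have $\ell\le\gamma L(h_i)$ at all of them with the required probability. If $\gamma^{i-1}\le L(h)<\gamma^i$, then $h\le h_i$. As $\ell$ is nondecreasing, $\ell\le\gamma^{i+1}\le\gamma^2L(h)$ at time $h$, so the output is valid. This increases $b$ by $\bigo(\log M)$, which is $\bigo(\log J)$ because $\eps\ge1/\log n$.
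\end{proof}

\section{Additive approximation}
\label{sec:add}

Let $e=\pw{1+E/2}$, so that $2(e-1)\le E$ and $e=\Omega(E+1)$. We run the basic algorithm with $e(d)=e$ and $G(d)=\max\{e,\pw{d/100}\}$. The checkpoints are all multiples of $e$, but there are only $\bigo(1)$ landmarks. The basic algorithm is therefore not accurate enough on palindromes that do not cross the gate. We add two components to follow them.

\paragraph{Trackers.}
For every landmark $a$ and every power of two $\mu\ge e$, we keep a \emph{tracker} while $a$ is a landmark of age in $[\mu,4\mu)$. A landmark has at most two trackers at a time.

Let $x_0<x_1<\cdots$ be the ends of the palindromes $(a,x]$ with $\mu\le x-a<2\mu$, as found in item~3 of the algorithm. By Lemma~\ref{lem:per}(d), we have $x_i=x_0+ip$ and
\[ B_{x_{i+1}}=B_{x_i}+\rho^{-ip}(B_{x_1}-B_{x_0}). \]
So $\bigo(W)$ bits are enough to create the processes $P(a,x_0),P(a,x_1),\ldots$ one after another, even if $P(a,x_i)$ is created long after time $x_i$.

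The tracker runs one of these processes at a time, in item~2, starting with $P(a,x_0)$. When $P(a,x_0)$ fails, the tracker records the checkpoint $g$ and the prediction $V$ of the failed test. Whenever $P(a,x_i)$ fails with the recorded pair $(g,V)$, including the case $i=0$, the tracker switches to $P(a,x_{i+1})$, waiting for $x_{i+1}$ if it has not been found yet. After a failure with any other pair, the tracker stops. Thus its failed tests involve at most two distinct pairs $(g,V)$.

\paragraph{Short periods.}
Trackers will handle periods of at least $4e$. For shorter periods we keep landmarks near the beginning of the run.

A multiple $g\ge0$ of $e$ is \emph{dense} at time $h$ if every $4e$ consecutive positions of $(g,h]$ include some $x$ such that $(g,x]$ is a palindrome. After item~3 of every step we choose a \emph{leader}. It is the oldest dense position among the previous leader and the multiples of $e$ of age at most $12e$. One exists, because positions of age less than $4e$ are dense. If the leader is replaced when its age is at least $\ell/2$, it becomes the \emph{veteran}, replacing the previous veteran.

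We keep as additional landmarks the nonnegative multiples of $e$ that have age at most $14e$, or lie within distance $2e$ of the leader or the veteran. A new leader has age at most $12e$, so its neighbours have not been discarded. Density of a landmark is maintained with a flag and the end of its last palindrome. There are still $\bigo(1)$ landmarks, and everything except the checkpoints takes $\bigo(W)$ bits.

\paragraph{The ideal execution.}
We first analyze the \emph{ideal execution}, in which every false test fails. It does not depend on $\theta$ and $\zeta$, and it always has $\ell\le L(h)$. In the next three lemmas, $(u,v]$ is a palindrome of length $d=L(v)$ with axis $s$, and runs are taken in $(0,v]$.

\begin{lemma}\label{lem:longest}
If a concentric subinterval of $(u,v]$ of length at least $p$ lies in a run $(u_0,v_0]$ with period $p$, then $u\le u_0+p/2$ and $s\le u_0+v_0+p/2$.
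\end{lemma}

\begin{proof}
If $s=u_0+v_0$, then $v_0\le v$ gives $u\le u_0$. Otherwise $(u,v]$ lies inside the run by Lemma~\ref{lem:per}(c). Then $v_0=v$, and the two claims are equivalent. Suppose that $u>u_0+p/2$, and put $u'=\max\{u_0,u-p\}$. The interval $(u',s-p-u']$ lies inside the run, so it is a palindrome. Its length is $d+2(u-u')-p>d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tracker}
Let $a\ge u$ be a landmark in steps $a,\ldots,v$, and let $x=s-a$. Suppose that $a-u\le x-a$ and that the smallest period $p$ of $(a,x]$ is at least $4e$. Then, in the ideal execution, $\ell\ge d-2(e-1)$ after step $v$.
\end{lemma}

\begin{proof}
Let $g^*$ be the first multiple of $e$ with $g^*\ge u$. If $g^*\ge a$, the palindrome $(a,x]$ is long enough, so assume $g^*<a$. Let $\mu=\pw{x-a}\ge e$. Since $v-a\le2(x-a)<4\mu$, the tracker for $a$ and $\mu$ is kept until step $v$. Let $x=x_j$ in its progression. All tests of $P(a,x_j)$ up to time $v$ are true. So it suffices to show that the tracker switches to this process in time to test it at $g^*$. This is clear for $j=0$.

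Let $j\ge1$. By Lemma~\ref{lem:per}(d), the progression has difference $p$. Let $(u_0,v_0]\supseteq(a,x]$ be the run with period $p$, and let $g$ be the largest multiple of $e$ less than $u_0$. For $i<j$, the process $P(a,x_i)$ has axis $s_i\le s-p$. By Lemma~\ref{lem:longest}, it points at $g$ at time
\[ s_i-g\le s-p-u_0+e\le v_0-p/2+e\le v_0. \]
By Lemma~\ref{lem:per}(c), its tests at all checkpoints greater than $g$ are true. Its test at $g$ is false. Indeed, either $g<0$, or $T[s_i+1-u_0]=T[u_0+p]\ne T[u_0]$ by the maximality of the run. The word $(x_i,s_i-g]$ lies inside the run and is the same for all $i<j$. So all these processes make the same prediction at $g$.

When $P(a,x_i)$ fails at $g$, the tracker runs $P(a,x_{i+1})$ at all checkpoints less than $\min\{a,g+p\}$, until it fails. By induction, each $P(a,x_i)$ with $i<j$ fails at $g$ with the recorded pair, and the tracker reaches $P(a,x_j)$. Finally,
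\[ g^*<u+e\le u_0+p/2+e\le g+p/2+2e\le g+p, \]
so this process is tested at $g^*$.
\end{proof}

\begin{lemma}\label{lem:ideal}
In the ideal execution, $\ell\ge d-2(e-1)$ after step $v$.
\end{lemma}

\begin{proof}
If $u$ is less than the gate or $G(d)=e$, this follows from Lemma~\ref{lem:basic}. Otherwise $d\ge200e$. Let $a$ be the first multiple of $G(d)$ with $a\ge u$, and let $x=s-a$. Then $a-u<0.01d$ and $x-a>0.98d$. By Lemma~\ref{lem:basic}(b), $a$ is a landmark in steps $a,\ldots,v$. If the smallest period $p$ of $(a,x]$ is at least $4e$, we apply Lemma~\ref{lem:tracker}.

So let $p<4e$. Let $(u_0,v_0]\supseteq(a,x]$ be the run with period $p$, and let $r\le a$ be the first multiple of $e$ with $r\ge u_0$. By Lemma~\ref{lem:per}(c), $r$ is dense at least until time $v_0$, and $v_0-r>0.98d\ge196e$.

No multiple $g<r$ of $e$ is dense at time $r+12e$. Otherwise two palindromes $(g,x'']$ and $(g,x']$ satisfy $r+8e<x'\le r+12e$ and $0<x'-x''\le4e$. Then $(g,x']$ has a period of at most $4e$ and shares more than $8e$ positions with the run. By Lemma~\ref{lem:per}(b), the run would extend to $g<u_0$. Hence $r$ is the leader from time $r+12e$ until at least time $v_0$.

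If $r$ is replaced by time $v$, its age exceeds $0.98d\ge\ell/2$, so it becomes the veteran. Up to time $v$, any later leader has age at most $v-v_0+12e\le a-u+12e<0.07d$. On the other hand, $\ell>0.98d$ from step $x\le v_0$ onwards. So $r$ remains the veteran. It follows that $r-e$ (if nonnegative), $r$, $r+e$ and $r+2e$ are landmarks from their creation until step $v$.

By Lemma~\ref{lem:longest}, $u<r+2e$. If $u>r-e$, the first multiple of $e$ that is at least $u$ is one of these landmarks, and item~3 finds a palindrome of length at least $d-2(e-1)$. Otherwise let $a'=r-e\ge u$. The palindrome $(a',s-a']$ contains $(a,x]$. It has no period less than $4e$, since by Lemma~\ref{lem:per}(b) the run would then extend to $a'<u_0$. So Lemma~\ref{lem:tracker} applies to $a'$.
\end{proof}

It remains to choose the precisions. Older checkpoints are more numerous, but they see fewer distinct wrong predictions, so they can be shorter. The next theorem holds for any $\sigma\ge2$, $0<\delta\le\frac13$ and $0\le E\le n$.

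\begin{theorem}\label{th:add}
Additive error $E$ can be achieved with the simultaneous guarantee using
\[ \bigo\Bigl(n\min\Bigl\{\frac b{E+1},\ \log\sigma\Bigr\}+W\Bigr) \]
bits and $\poly(W)$ time per character. For the parameters of the introduction this is $\bigo(Mb+\log n)$ bits.
\end{theorem}

\begin{proof}
For every power of two $k\in[e,8n]$, a cyclic array holds the hashes at the last $k/e+1$ multiples of $e$, with precision
\[ \beta_k=\lceil b+2\log(8n/k)\rceil+c, \]
where $c$ is a large constant. A test uses the array with the smallest $k$ that is at least the age of the checkpoint. The arrays take $\sum_k\bigo(k\beta_k/e)=\bigo(nb/e)$ bits.

By Lemma~\ref{lem:ideal}, applied at the first time at which the current value of $L(h)$ was attained, all outputs $\ell$ of the ideal execution are valid. The real execution agrees with it until some false test passes. We therefore count the distinct pairs $(g,V)$ with $g\ge0$ in the false tests of the ideal execution.

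Fix a power of two $\mu\ge e$. Only $\bigo(n/\mu)$ landmarks ever reach age $\mu$, because each of them is stored for $\mu$ steps and only $\bigo(1)$ are stored at a time. For each of them, the tracker with parameter $\mu$ contributes at most two pairs.

Next consider the gate processes of a gate $w$ while its age is in $[\mu,2\mu)$. At most one of them was created earlier. The others come from the progression in Lemma~\ref{lem:per}(d). All but the last of those are followed by the same word of length $p$ and are then replaced, so they make the same tests. Each process fails at most once, so together they contribute at most three pairs. Ages below $e$ need not be considered. The gate $0$ tests only negative checkpoints, and any other gate has age greater than $7e$.

Thus each $\mu$ accounts for $\bigo(n/\mu)$ pairs. The corresponding tests have length less than $8\mu$, so their precision is at least $\beta_{8\mu}$. By Lemma~\ref{lem:hash} with $t=1$, the probability that any of them passes is at most
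\[ \sum_{\mu\le n}\bigo\Bigl(\frac n\mu\Bigr)\Bigl(\delta\,2^{-c}\,\frac{\mu^2}{n^2}+n2^{-W}\Bigr)\le\frac\delta2. \]

For the bound $\bigo(n\log\sigma+W)$ we store the text and compute $L(h)$ exactly. It is enough to check the suffixes of lengths $L(h-1)+1$ and $L(h-1)+2$. Their left ends move by at most one per step, so we can maintain $F$ and $B$ at these positions.

Finally, if $q\le E+1$, then $nb/(E+1)=\bigo(Mb)$. Otherwise $2\le q\le2b/\log\sigma$, and $n\log\sigma=\bigo(Mb)$.
\end{proof}

\section{Multiplicative approximation with small error}
\label{sec:small}

For small $\eps$ we can afford to run the additive algorithm separately at every scale. A rough estimate of the answer tells us which scales need to be reliable.

\begin{theorem}\label{th:small}
The conclusion of Theorem~\ref{th:mul} also holds for $0<\eps<1/\log n$.
\end{theorem}

\begin{proof}
If $\eps\le q/n$, then $M=\Theta(n/q)$ and we use Theorem~\ref{th:add} with $E=0$. Otherwise $J=\Theta(\log(1+\eps n/q))$ and $M=\Theta(J/\eps)$. Considering $\eps\ge n^{-1/2}$ and $\eps<n^{-1/2}$ separately shows that $M=\Omega(\log^2n)$. Hence $W\log n=\bigo(Mb)$.

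Theorem~\ref{th:mul} with error factor $2$ and the simultaneous guarantee gives, in $\bigo(W\log n)$ bits, a nondecreasing estimate $\ell_0(h)$. With probability at least $1-\delta/2$ it satisfies $\ell_0(h)\le L(h)\le2\ell_0(h)$ for all $h$. We condition on such a run, and use independent random bits below.

Let $K_0=\lceil q/\eps\rceil$. The \emph{scales} are $K_0,2K_0,4K_0,\ldots$, up to the first that is at least $2n$. There are $\bigo(J)$ of them. A scale $K$ is \emph{expired} if $K<2\ell_0(h)$, \emph{dormant} if $K>K_0$ and $K\ge8\ell_0(h)$, and \emph{awake} otherwise. At most three scales are awake at a time.

While $K$ is not expired, we run a fresh copy of the algorithm from Theorem~\ref{th:add} on every segment $(jK,(j+2)K]$, $j\ge0$. Its additive error is $0$ if $K=K_0$, and $\lfloor\eps K/8\rfloor$ otherwise. Its failure probability is $\delta_1=\delta/8$ if $K$ is dormant when the segment starts, and $\delta_2=\delta/(4+4n/K_0)$ otherwise. A copy that finishes while its scale is dormant is \emph{forgotten}. For the other finished copies of a scale we store the largest result. At time $h$ we take the smallest unexpired scale $K$, and output the largest result among its copies, finished or running, that are not forgotten.

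We have $L(h)\le K$, so a longest palindrome lies in a segment of this scale. If $K=K_0$, nothing is forgotten and the copies are exact. Otherwise $K/2$ is expired, so $K<4L(h)$. A forgotten segment contains no palindrome longer than $K/4$, so a longest palindrome lies in a segment that is not forgotten. The error is at most $\eps K/8<\eps L(h)/2$, so the output is valid if the copies used are correct. At most two of these copies started while $K$ was dormant. They are therefore all correct except with probability $2\delta_1+(1+n/K_0)\delta_2\le\delta/2$.

Two copies run at each scale. A copy with parameter $\delta_1$ takes $\bigo(b/\eps+W)$ bits. Only $\bigo(1)$ copies with parameter $\delta_2$ run at a time, and each takes $\bigo((b+J)/\eps+W)$ bits. For $K=K_0$ this follows from the first term of the minimum in Theorem~\ref{th:add} if $q=1$, and from the second if $q\ge2$. The total is $\bigo(Jb/\eps+W\log n)=\bigo(Mb)$.

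For the simultaneous guarantee, divide $\delta_1$ and $\delta_2$ by the number of scales. This adds $\bigo(M\log J)$ bits.
\end{proof}

\section{Lower bounds}
\label{sec:lb}

Throughout this section $n$ is sufficiently large and $0,1\in\Sigma$. We encode words so that only one center can carry a long palindrome. For $c\in\Sigma$ let $\varphi(c)=101100c0$, and for a word $x$ let $\Phi(x)=\varphi(x[|x|])\cdots\varphi(x[1])$. Any $11$ consecutive characters of $\Phi(x)$ contain $1011$. The word $1101$ never occurs in $\Phi(x)$, because $11$ is always followed by $00$. So palindromes in $\Phi(x)$ have length at most $10$. Let $U_0=\varphi(0)^R=00001101$, where $R$ denotes reversal.

\begin{lemma}\label{lem:code}
Let $U$ be any word beginning with $U_0$, and let $k$ be the length of the longest common prefix of $x$ and $y$. The longest palindrome in $\Phi(x)\,U\,U^R\,\Phi(y)^R$ has length at least $2|U|+16k$ and at most $\max\{2|U|+16k+2,\ 4|U|+10\}$.
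\end{lemma}

\begin{proof}
The longest palindrome concentric with $UU^R$ has length between $2|U|+16k$ and $2|U|+16k+2$. The first occurrence of $1101$ in the whole word is in the prefix $U_0$ of $U$. The last occurrence of $1011$ is its mirror image in $U^R$. A palindrome containing both must map one to the other, so it is concentric with $UU^R$.

By symmetry, it remains to consider a palindrome that does not contain the last $1011$. If it ends before the end of this occurrence, then it is short or removing $2|U|$ characters from each side leaves a palindrome in $\Phi(x)$. So its length is at most $4|U|+10$. Otherwise it starts after the start of this occurrence, and contains neither $1011$ nor $1101$. Then it has at most $7$ characters in $U^R$ and at most $10$ in $\Phi(y)^R$.
\end{proof}

Let $n'=\lfloor n/16\rfloor-1$, and fix an integer $1\le Q\le n^{0.005}$. Define $k_0=1$ and
\[ k_i=k_{i-1}+Q+3+\lfloor E/16\rfloor\qquad\text{or}\qquad k_i=\lceil(1+2\eps)(k_{i-1}+Q+2)\rceil \]
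in the additive and multiplicative variant, respectively. Let $m$ be the largest index with $k_m\le n'$. In the multiplicative variant, induction gives $k_i-1\le(Q+4)(1+2\eps)\frac{(1+2\eps)^i-1}{2\eps}$. So for our ranges of $E$ and $\eps$ we have $m\ge1$, and
\begin{equation}\label{eq:m}
m=\Omega\Bigl(\frac n{E+Q}\Bigr)\qquad\text{or}\qquad m=\Omega\Bigl(\frac{\log(1+\eps n/Q)}{\log(1+\eps)}\Bigr).
\end{equation}

Given $z_1,\ldots,z_m\in\Sigma^Q$, let $x\in\Sigma^{n'}$ contain $z_i$ at positions $k_{i-1}+1,\ldots,k_{i-1}+Q$, and zeros elsewhere. A \emph{query} $(i,z)$ is a word $y$ of length at least $k_i$ that agrees with $x$ on the first $k_{i-1}$ positions, continues with $z\in\Sigma^Q$, and ends with zeros. Constructing it requires only $z_1,\ldots,z_{i-1}$ and $z$.

\begin{lemma}\label{lem:gap}
Let $y$ be a query $(i,z)$, and let $U$ begin with $U_0$ and satisfy $|U|\le8k_{i-1}$. Then a valid output for $\Phi(x)UU^R\Phi(y)^R$, possibly preceded by up to $15$ zeros, determines whether $z=z_i$.
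\end{lemma}

\begin{proof}
Let $\tau=2|U|+16(k_{i-1}+Q+2)$. The leading zeros add at most $30$ to the longest palindrome. If $z\ne z_i$, Lemma~\ref{lem:code} shows that its length is at most $\tau$. If $z=z_i$, its length is at least $2|U|+16k_i$. This exceeds $\tau+E$ in the additive variant. It exceeds $(1+\eps)\tau$ in the multiplicative variant, because $2\eps|U|\le16\eps k_{i-1}$. So a valid output is greater than $\tau$ exactly when $z=z_i$.
\end{proof}

We will choose the $z_i$ independently and uniformly from a subset of $\Sigma^Q$ of size $D$. Let $S$ be the memory state after reading $\Phi(x)$. Suppose that, for each $i$ in a set $I$, one can guess $z_i$ from $S$ and $z_1,\ldots,z_{i-1}$ with probability $\pi_i$. By the chain rule for mutual information and Fano's inequality, the number of bits of memory is then at least
\begin{equation}\label{eq:fano}
\sum_{i\in I}(\pi_i\log D-1).
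\end{equation}

\begin{theorem}\label{th:lb}
In both variants, an algorithm whose last output is valid with probability at least $1-\delta$ uses $\Omega(Mb+\log n)$ bits.
\end{theorem}

\begin{proof}
We use $U=U_0$, queries of length $n'$, and $n\bmod16$ leading zeros. The text then has length exactly $n$.

The median of a constant number of copies reduces the failure probability to at most $1/32$, and this changes $b$ and $q$ by at most a constant factor. So assume $\delta\le1/32$. Take $Q=q$ and $D=\lfloor1/(2\delta)\rfloor$, so that $16\le D\le\sigma^Q$. To guess $z_i$, continue the algorithm from $S$ on each of the $D$ queries $(i,z)$. With probability at least $1-D\delta\ge1/2$ all the outputs are valid, and then Lemma~\ref{lem:gap} identifies $z_i$. By \eqref{eq:m} and \eqref{eq:fano}, the memory has $\Omega(m\log D)=\Omega(Mb)$ bits.

Now take $Q=\lfloor n^{0.005}\rfloor$ and use only $i=1$. Sending $S$ gives a private-coin protocol for equality of two $Q$-bit words with error at most $1/3$. Such a protocol needs $\Omega(\log Q)=\Omega(\log n)$ bits~\cite{KN}.
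\end{proof}

For the simultaneous guarantee we place one query per scale in the same text. On a typical scale, the probability of making the first error is then only $\bigo(1/J)$.

\begin{theorem}\label{th:lbsim}
An algorithm achieving multiplicative error $1+\eps$ with the simultaneous guarantee uses $\Omega(M(b+\log J)+\log n)$ bits.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:lb}, it is enough to prove the bound $\Omega(M\log J)$ when $J$ exceeds a large constant. Take $Q=\lceil\log J\rceil$. We have $J=\bigo(\log n)$, and if $\eps\le1$ then $\eps n/q=2^{\Theta(J)}$. So \eqref{eq:m} gives $m=\Omega(M)$. Put $t=\lceil1/\eps\rceil$, $H=\lfloor m/(2t)\rfloor=\Omega(J)$ and $D=\lfloor\min\{H/2,J\}\rfloor\le\sigma^Q$. For $j=1,\ldots,H$, let $I_j=\{2t(j-1)+1,\ldots,2t(j-1)+t\}$.

The text starts with $\Phi(x)U$, where $U=U_0$, and continues in $H$ phases. In phase $j$ we choose $i\in I_j$ and one of the $D$ values $z$, uniformly and independently. Let $y$ be the query $(i,z)$ of length $k_i$. We append $U^R\Phi(y)^R$ to the text and replace $U$ by $UU^R\Phi(y)^R$. The text so far is again $\Phi(x)U$.

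We claim that $|U|\le8k_{i-1}$ at the start of each phase. This is clear for the first phase. After a phase with index $i$ we have $|U|\le24k_i\le8k_{i+t}$, because $(1+2\eps)^t\ge3$, and every index in the next group exceeds $i+t$. So Lemma~\ref{lem:gap} applies at the end of each phase. After the last phase the text has length at most $8n'+8k_m\le n$, and we complete it with zeros.

For $i\in I_j$, let $f_i$ be the probability that the outputs at the ends of phases $1,\ldots,j-1$ are valid and the output at the end of phase $j$ is not, given that phase $j$ uses index $i$. The events that phase $j$ is the first to end with an invalid output are disjoint. Hence the average of $f_i$ over $I=\bigcup_jI_j$ is at most $1/(3H)$.

To guess $z_i$ for $i\in I_j$, sample and run the first $j-1$ phases from $S$. They require only $z_1,\ldots,z_{i-1}$. From the resulting state, run each of the $D$ queries $(i,z)$. With probability at least $2/3-Df_i$, the earlier phases and all $D$ queries end with valid outputs, and then we learn $z_i$. The average of $\pi_i$ is thus at least $2/3-D/(3H)\ge1/2$. By \eqref{eq:fano}, the memory has at least $tH(\frac12\log D-1)=\Omega(M\log J)$ bits.
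\end{proof}

\end{document}
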